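# The sharp slicing inequality for measures in all codimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klartag and Livshyts constructed a probability density on a symmetric convex body of volume one in $\mathbb R^n$ whose integral over every hyperplane is at most $C/\sqrt n$. We determine, up to a universal constant, which bounds a single density can satisfy in all codimensions at once. The answer is a summability condition, and every admissible family of bounds is realized on one polytope with at most $4n$ vertices. In particular, the constant in Koldobsky's slicing inequality in codimension $k$ has order exactly $\sqrt{n/k}$. The same holds for the largest outer volume ratio distance from a symmetric convex body to the $k$-intersection bodies and to the generalized $k$-intersection bodies.

## 1. Introduction

Throughout, $n\ge2$, and $c,C$ denote positive universal constants that may change from line to line. Let $f$ be a continuous probability density on a convex body $K\subset\mathbb R^n$, extended by zero outside $K$. For $1\le k\le n-1$ put
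$$M_k(f)=\sup_F\Big(\int_F f\Big)^{1/k},$$
where $F$ runs over linear subspaces of codimension $k$. Define $M_k^{\rm aff}(f)\ge M_k(f)$ in the same way using affine subspaces. Let
$$S_{n,k}=\sup_{K,f}\frac1{M_k(f)},$$
where $K$ runs over origin-symmetric convex bodies of volume one. Thus $S_{n,k}$ is the best constant in Koldobsky's inequality
$$\int_K f\le S_{n,k}^k\,|K|^{k/n}\sup_F\int_{K\cap F}f .$$

For a class $\mathcal C$ of star bodies, let
$$d_{\rm ovr}(K,\mathcal C)=\inf\{(|D|/|K|)^{1/n}:K\subset D\in\mathcal C\}.$$
The *radial $q$-sum* of centered ellipsoids $\mathcal E_i$ is the star body $D$ with $\|x\|_D^{-q}=\sum_i\|x\|_{\mathcal E_i}^{-q}$. The class $\mathcal{BP}_k^n$ of generalized $k$-intersection bodies is the closure, in the radial metric, of the finite radial $k$-sums of ellipsoids.

For $0<q<n$, the class $L_{-q}^n$ consists of the symmetric star bodies $D$ for which $\|x\|_D^{-q}$ is a positive definite distribution. It contains the finite radial $q$-sums of ellipsoids. For integer $k$, $L_{-k}^n$ is the class of $k$-intersection bodies, and $\mathcal{BP}_k^n\subset L_{-k}^n$. See [Ko1] and [H, §1].

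### Previous results

* **Hyperplanes.** Koldobsky [Ko2] proved $S_{n,1}\le 2\sqrt n$. Improving on Klartag and Koldobsky [KK], Klartag and Livshyts [KL] found a symmetric body of volume one carrying a density with $M_1^{\rm aff}(f)\le C/\sqrt n$. Their body is the convex hull of more than $n^{10}$ random points.

* **Lower bounds.** Haddad [H] proved $S_{n,k}\ge c\sqrt{n/(k\log n)}$. J. Tao [T] recently proved $S_{n,k}\ge c\sqrt{n/k}$, constructing a body and a density for each $k$ separately.

* **Upper bounds.** Koldobsky [Ko3], with the estimate of Koldobsky, Paouris and Zymonopoulou [KPZ], obtained
$$S_{n,k}\le C\sup_K d_{\rm ovr}(K,\mathcal{BP}_k^n)\le C\sqrt{n/k}\,\log^{3/2}(en/k).$$
The argument covers $K$ by translates of an ellipsoid. Inserting the recent covering theorem of Paouris and Pathak [PP] lowers the exponent $3/2$ to $1/2$. That theorem is sharp for the cross-polytope, so a better covering estimate cannot remove the logarithm.

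* **The larger class $L_{-q}^n$.** Haddad and Koldobsky proved $\sup_K d_{\rm ovr}(K,L_{-q}^n)\ge cn^{1/(2q)}$ for $1\le q<n$; see [H, §1].

### New results

For a nonnegative sequence $w=(w_1,\dots,w_{n-1})$ put
$$\|w\|_*=\sum_{j\ge0}\ \max_{2^j\le k<2^{j+1}}w_k ,$$
with the convention that $w_k=0$ for $k\ge n$.

**Theorem 1.**

(a) *There is an origin-symmetric polytope $P_n\subset\mathbb R^n$ of volume one, with at most $4n$ vertices, having the following property. For every nonnegative sequence $w$ with $\|w\|_*\le1$, there is an even smooth probability density $f$ supported in $P_n$ such that*
$$M_k^{\rm aff}(f)\le \frac{C}{w_k}\sqrt{\frac kn}\qquad\text{for all $k$ with } w_k>0 .$$

(b) *Conversely, let $K$ be any convex body of volume one containing the origin, and let $f$ be any continuous probability density on $K$. Define $w$ by*
$$M_k(f)=\frac1{w_k}\sqrt{\frac kn},\qquad 1\le k\le n-1.$$
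*Then $\|w\|_*\le C$.*

The case $w=(1,0,\dots,0)$ of (a) is the theorem of [KL], now on a polytope with at most $4n$ vertices. This number cannot be reduced to $2n+o(n)$; see Section 7.

**Corollary 2.**

(i) *For all $1\le k\le n-1$,*
$$c\sqrt{n/k}\le S_{n,k}\le C\sqrt{n/k}.$$
*The same body $P_n$ gives the lower bound for every $k$.*

(ii) *A single density on $P_n$ satisfies $M_k^{\rm aff}(f)\le C\sqrt{k/n}\,\log^2(2k)$ for every $k$.*

(iii) *With $K$ and $f$ as in the definition of $S_{n,k}$,*
$$c\log n\le\inf_{K,f}\ \max_{1\le k<n}\sqrt{n/k}\,M_k(f)\le C\log n .$$

The lower estimate for $S_{n,k}$ in (i) is that of [KL] and [T]; the matching upper estimate is new. Part (iii) shows that no density is extremal in all codimensions, although one body is.

Tao [T, Proposition 3.1] showed that the optimal constant $\gamma_{n,k}$ in the volume difference inequality of Giannopoulos and Koldobsky satisfies $\gamma_{n,k}^k=\frac{n-k}nS_{n,k}^k$. So (i) also gives $\gamma_{n,k}\le C\sqrt{n/k}$, matching the main theorem of [T].

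**Theorem 3.** *Let $1\le q<n$ be real. Every origin-symmetric convex body $K\subset\mathbb R^n$ is contained in a finite radial $q$-sum of ellipsoids $D$ with*
$$(|D|/|K|)^{1/n}\le C\sqrt{n/q}.$$
*On the other hand, $d_{\rm ovr}(P_n,L_{-q}^n)\ge c\sqrt{n/q}$. Consequently, up to universal constants,*
$$\sup_K d_{\rm ovr}(K,\mathcal{BP}_k^n)\asymp\sqrt{n/k},\qquad \sup_K d_{\rm ovr}(K,L_{-q}^n)\asymp\sqrt{n/q}.$$

### Methods

As in [KK, KL, T], our example is a convolution of measures at several scales. We replace their discretization of the sphere or ball by Kashin's theorem and an exact formula for a Fourier transform.

The converse uses exponential tilts together with the Bourgain–Milman inequality, an idea of Klartag [Kl] developed by Klartag and E. Milman [KM]. We regard the tilt as an unknown parameter and bound from below the information that about $n/k$ samples carry about it. The bound is a one-sided, non-asymptotic analogue of the Clarke–Barron formula [CB]. We then integrate over the size of the tilt, in the spirit of the Bayesian proofs of the majorizing measure theorem [Z, PZ].

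## 2. Tools

We write $B$ for the Euclidean unit ball, $K^\circ$ for the polar of $K$, and $G$ for a standard Gaussian vector in $\mathbb R^n$, independent of everything else. The main proofs use the following classical results.

* **Kashin** [Ka]. There is a universal $\kappa\in(0,1)$ such that, for $N=2n$, some $n$-dimensional subspace $W\subset\mathbb R^N$ satisfies $\|y\|_1\ge\kappa\sqrt N\,|y|$ for all $y\in W$.
* **John.** Every symmetric convex body has a linear image $K$ with $B\subset K\subset\sqrt nB$.
* **Rogers–Shephard.** $|K-K|\le4^n|K|$ for every convex body $K$.
* **Bourgain–Milman** [BM]. $(|K||K^\circ|)^{1/n}\ge c/n$ for every symmetric convex body $K$.
* **Functional Santaló inequality** [AKM, Le]. If $U:\mathbb R^n\to\mathbb R\cup\{\infty\}$ is convex and $e^{-U}$ is a probability density with barycenter $0$, then $\int e^{-U^*}\le(2\pi)^n$, where $U^*$ is the Legendre transform.

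We also need two elementary estimates. Stirling's formula gives
$$\frac{\Gamma(q/2)}{\Gamma(q)}\le\Big(\frac C{\sqrt q}\Big)^q\qquad(q\ge1).\tag{1}$$
For every star body $D$ and $1\le q\le n-1$,
$$\mathbb E\|G\|_D^{-q}\le\big(C|D|^{1/n}\big)^q.\tag{2}$$
Indeed, polar coordinates and Hölder's inequality on the sphere bound the left side by $\mathbb E|G|^{-q}\,(|D|/|B|)^{q/n}$. Moreover $|B|^{1/n}\asymp n^{-1/2}$, and
$$(\mathbb E|G|^{-q})^{1/q}\le(\mathbb E|G|^{-(n-1)})^{1/(n-1)}=\frac1{\sqrt2}\Big(\frac{\sqrt\pi}{\Gamma(n/2)}\Big)^{1/(n-1)}\le \frac C{\sqrt n}.$$

## 3. The example

**Lemma 4.** *Let $N=2n$. There are $v_1,\dots,v_N\in\mathbb R^n$, a number $r\ge c\sqrt n$ and a universal $p>0$ such that $P_n=\operatorname{conv}\{\pm v_i\}$ has volume one and*
$$\#\{i:|\langle v_i,\theta\rangle|\ge r\}\ge pN\qquad\text{for every unit vector }\theta .$$

*Proof.* Identify $\mathbb R^n$ isometrically with Kashin's subspace $W$. Let $u_i$ be the orthogonal projection onto $W$ of the $i$-th coordinate vector of $\mathbb R^N$, and let $Q=\operatorname{conv}\{\pm u_i\}$.

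For a unit vector $\theta\in W$ we have $\langle u_i,\theta\rangle=\theta_i$. Put $J=\{i:|\theta_i|\ge\kappa/(2\sqrt N)\}$. By the Cauchy–Schwarz inequality,
$$\kappa\sqrt N\le\|\theta\|_1\le\tfrac12\kappa\sqrt N+\sqrt{\#J}.$$
Hence $\#J\ge pN$ with $p=\kappa^2/4$.

By Carathéodory's theorem, each boundary point of $Q$ is a convex combination of at most $n$ vertices. So $Q$ is the union of the sets $\operatorname{conv}\{\pm u_i:i\in S\}$ with $\#S=n$. Since $|u_i|\le1$, each of these has volume at most $2^n/n!$. Therefore
$$|Q|\le\binom{2n}{n}\frac{2^n}{n!}\le\Big(\frac{8e}n\Big)^n .$$
Take $v_i=|Q|^{-1/n}u_i$ and $r=|Q|^{-1/n}\kappa/(2\sqrt N)$. ∎

**Lemma 5.** *For every real $q\ge1$ there is a symmetric random vector $Z_q$, with all moments finite, such that*
$$\mathbb E\|Z_q\|_{P_n}\le\frac2p,\qquad 0<\mathbb Ee^{i\langle\xi,Z_q\rangle}\le\Big(1+\frac{r^2|\xi|^2}{q^2}\Big)^{-q}\quad(\xi\in\mathbb R^n).$$

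*Proof.* Let $Y_1,Y_1',\dots,Y_N,Y_N'$ be independent gamma variables with shape $\alpha=q/(pN)$ and scale one. Each has mean $\alpha$ and characteristic function $(1-it)^{-\alpha}$. Put
$$Z_q=\frac1q\sum_{j=1}^N(Y_j-Y_j')\,v_j .$$
The triangle inequality gives $\mathbb E\|Z_q\|_{P_n}\le2N\alpha/q=2/p$. Also
$$\mathbb Ee^{i\langle\xi,Z_q\rangle}=\prod_{j=1}^N\Big(1+\frac{\langle v_j,\xi\rangle^2}{q^2}\Big)^{-\alpha}.$$
Every factor is at most $1$. By Lemma 4, at least $pN=q/\alpha$ factors are at most $(1+r^2|\xi|^2/q^2)^{-\alpha}$. ∎

**Proof of Theorem 1(a).** Let $a_j=\max_{2^j\le k<2^{j+1}}w_k$, so that $\sum_j a_j\le1$. Consider the finite sum of independent vectors
$$X=\sum_ja_jZ_{2^{j+1}},$$
and let $\varphi$ be its characteristic function. Then $\mathbb E\|X\|_{P_n}\le2/p$.

Fix $k$ with $w_k>0$, and choose $j$ with $2^j\le k<2^{j+1}$. Keep only the $j$-th factor of $\varphi$. Since $a_j\ge w_k$ and $k<2^{j+1}\le2k$,
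$$0<\varphi(\xi)\le(1+b^2|\xi|^2)^{-k},\qquad b=\frac{rw_k}{2k}.\tag{3}$$

Choose $\varepsilon>0$ with $\mathbb E\|\varepsilon G\|_{P_n}\le1/p$. Let $g$ be the density of $X+\varepsilon G$; it is even and smooth, and does not depend on $k$. Write an affine subspace of codimension $k$ as $F=z+E^\perp$, where $\dim E=k$ and $z\in E$. Let $\Pi_E$ be the orthogonal projection onto $E$. Fubini's theorem and Fourier inversion for the Gaussian give
$$\int_Fg=\mathbb E\,\frac{e^{-|z-\Pi_EX|^2/(2\varepsilon^2)}}{(2\pi\varepsilon^2)^{k/2}}=\frac1{(2\pi)^k}\int_Ee^{-i\langle z,\xi\rangle}e^{-\varepsilon^2|\xi|^2/2}\varphi(\xi)\,d\xi .$$
By (3), (1) and $r\ge c\sqrt n$,
$$\int_Fg\le\frac1{(2\pi)^k}\int_{\mathbb R^k}\frac{d\xi}{(1+b^2|\xi|^2)^{k}}=\frac{\pi^{k/2}}{(2\pi b)^k}\,\frac{\Gamma(k/2)}{\Gamma(k)}\le\Big(\frac C{w_k}\sqrt{\frac kn}\Big)^k.\tag{4}$$

It remains to truncate. Since $\mathbb E\|X+\varepsilon G\|_{P_n}\le3/p$, Markov's inequality shows that $g$ gives mass at least $1/2$ to $(6/p)P_n$. Put $\lambda=7/p$. Choose an even smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $(6/p)P_n$ and supported in $\lambda P_n$. Then
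$$f(x)=\frac{\lambda^n(\chi g)(\lambda x)}{\int\chi g}$$
is an even smooth probability density supported in $P_n$, and $\int_Ff\le2\lambda^k\int_{\lambda F}g$. Since $\lambda$ is universal, (4) completes the proof. ∎

## 4. An inequality for negative moments

For a compactly supported Borel probability measure $\mu$ on $\mathbb R^n$ and $q>0$, define
$$R_q(\mu)=\inf_{|\det T|=1}\Big(\int|Tx|^{-q}\,d\mu(x)\Big)^{-1/q}\in[0,\infty),$$
where $T$ is a linear map. By Hölder's inequality, $R_q(\mu)$ is non-increasing in $q$. All our upper bounds follow from the next result.

**Theorem 6.** *If $\mu$ is a Borel probability measure on an origin-symmetric convex body $K\subset\mathbb R^n$, then*
$$\sum_{j\ge0:\ 2^j\le n}2^{j/2}R_{2^j}(\mu)\le C|K^\circ|^{-1/n}\le Cn|K|^{1/n}.$$

Write $h(\rho)=-\int\rho\log\rho$ for the entropy of a probability density $\rho$. The following lemma is the reverse logarithmic Sobolev inequality of [AKSW]. Our densities have bounded support, so we include the short proof, following [CFG+].

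**Lemma 7.** *Let $\Omega$ be a convex body, and let $U:\mathbb R^n\to\mathbb R$ be smooth with positive definite Hessian. If $\rho=e^{-U}1_\Omega$ is a probability density, then*
$$h(\rho)\le\frac n2\log(2\pi e)-\frac12\int\rho\,\log\det\nabla^2U .$$

*Proof.* Translate so that $\rho$ has barycenter $0$; then $0\in\Omega$. The function
$$s\mapsto\int_{s\Omega}e^{-U}=s^n\int_\Omega e^{-U(s\xi)}\,d\xi$$
is non-decreasing. Differentiating at $s=1$ gives $\int\langle\xi,\nabla U\rangle\rho\le n$.

Let $U^*(y)=\sup_{\xi\in\Omega}(\langle\xi,y\rangle-U(\xi))$. The map $\nabla U$ is injective, and $U^*(\nabla U(\xi))=\langle\xi,\nabla U(\xi)\rangle-U(\xi)$ for $\xi\in\Omega$. The functional Santaló inequality, a change of variables and Jensen's inequality give
$$\begin{aligned}(2\pi)^n\ge\int_{\nabla U(\Omega)}e^{-U^*}&=\int\exp\big(2U-\langle\xi,\nabla U\rangle+\log\det\nabla^2U\big)\,\rho\\&\ge\exp\Big(2h(\rho)-n+\int\rho\,\log\det\nabla^2U\Big).\end{aligned}$$
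Take logarithms. ∎

**Proof of Theorem 6.** The second inequality is the Bourgain–Milman inequality. An invertible linear map $S$, applied to both $K$ and $\mu$, multiplies both sides of the first inequality by $|\det S|^{1/n}$. So we may assume
$$B\subset K\subset\sqrt nB .$$
Put
$$v=|K^\circ|^{1/n},\qquad R_q=R_q(\mu),\qquad b_q=v\sqrt q\,R_q .$$
We must bound the sum of $b_q$ over the powers of two $q\in[1,n]$. Only those $q$ with $R_q>0$ need be considered.

For $\xi\in\mathbb R^n$ define
$$\Lambda(\xi)=\log\int e^{\langle\xi,x\rangle}d\mu(x),\qquad d\mu_\xi(x)=e^{\langle\xi,x\rangle-\Lambda(\xi)}d\mu(x).$$
The probability measure $\mu_\xi$ has barycenter $a(\xi)=\nabla\Lambda(\xi)\in K$ and covariance matrix $\nabla^2\Lambda(\xi)$. Its relative entropy with respect to $\mu$ is
$$I(\xi)=\langle\xi,a(\xi)\rangle-\Lambda(\xi)\ge0 .$$
Let $\eta$ be a random vector with density proportional to $e^{-|y|^2/2}1_{K^\circ}(y)$, and set $\bar I(t)=\mathbb E\,I(t\eta)$ for $t>0$.

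*Step 1: an integral bound for $\bar I$.* For $y\in K^\circ$,
$$\frac d{dt}\frac{\Lambda(ty)}t=\frac{I(ty)}{t^2},\qquad\Big|\frac{\Lambda(ty)}t\Big|\le1 .$$
Integrating in $t$ and averaging over $y=\eta$ gives
$$\int_0^\infty\frac{\bar I(t)}{t^2}\,dt\le2 .\tag{5}$$

*Step 2: a determinant bound for each tilt.* We claim that every positive definite matrix $A\succeq\int xx^{\mathsf T}d\mu_\xi$ satisfies
$$(\det A)^{1/(2n)}\ge\frac{R_q}{\sqrt n}\,e^{-I(\xi)/q}.\tag{6}$$
Take $T=(\det A)^{1/(2n)}A^{-1/2}$. Then $\det T=1$ and $\int|Tx|^2d\mu_\xi\le n(\det A)^{1/n}$. The function $(s,u)\mapsto s^{-q/2}e^{-u}$ is convex on $(0,\infty)\times\mathbb R$, so Jensen's inequality gives
$$R_q^{-q}\ge\int|Tx|^{-q}\,e^{-(\langle\xi,x\rangle-\Lambda(\xi))}\,d\mu_\xi(x)\ge\big(n(\det A)^{1/n}\big)^{-q/2}e^{-I(\xi)}.$$
This is (6).

*Step 3: sampling from a random tilt.* Fix $t>0$ and an integer $m\ge1$. Let $\xi=t\eta$, and let $\rho$ be its density. Since $K^\circ\subset B$, we have $\rho\le e^{1/2}(tv)^{-n}$, and hence
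$$h(\rho)\ge n\log(tv)-\tfrac12 .\tag{7}$$

Given $\xi$, let $\mathbf X=(X_1,\dots,X_m)$ consist of independent samples from $\mu_\xi$. Put
$$\ell(\xi,\mathbf x)=\exp\Big(\sum_{i=1}^m\langle\xi,x_i\rangle-m\Lambda(\xi)\Big),\qquad\bar\ell(\mathbf x)=\int\ell(\xi,\mathbf x)\rho(\xi)\,d\xi .$$
Then $\bar\ell$ is the density of $\mathbf X$ with respect to $\mu^{\otimes m}$. The conditional density of $\xi$ given $\mathbf X=\mathbf x$ is
$$\rho_{\mathbf x}(\xi)=\rho(\xi)\,\ell(\xi,\mathbf x)/\bar\ell(\mathbf x).$$
The logarithms of these functions are bounded on $tK^\circ\times K^m$, so all the expectations below are finite. By Jensen's inequality, $\mathbb E\log\bar\ell(\mathbf X)=\int\bar\ell\log\bar\ell\,d\mu^{\otimes m}\ge0$. Therefore
$$h(\rho)-\mathbb E\,h(\rho_{\mathbf X})=\mathbb E\log\ell(\xi,\mathbf X)-\mathbb E\log\bar\ell(\mathbf X)\le m\bar I(t).\tag{8}$$

Each $\rho_{\mathbf x}$ has the form required in Lemma 7, with $\Omega=tK^\circ$. The Hessian of its potential is
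$$H(\xi)=t^{-2}\,\mathrm{Id}+m\nabla^2\Lambda(\xi),$$
which does not depend on $\mathbf x$. Apply Lemma 7 to $\rho_{\mathbf X}$, average over $\mathbf X$, and use (7) and (8). After dividing by $n$ we obtain
$$\frac mn\,\bar I(t)\ge\log(tv)-C+\frac1{2n}\,\mathbb E\log\det H(\xi).\tag{9}$$

*Step 4: a lower bound for $\bar I$.* Take $m=\lceil n/q\rceil$, so that $m\le n$ and $1/q\le m/n\le2/q$. Write $a=a(\xi)$ and $H=H(\xi)$. The matrix $A=m^{-1}H+aa^{\mathsf T}$ is positive definite and dominates
$$\nabla^2\Lambda(\xi)+aa^{\mathsf T}=\int xx^{\mathsf T}d\mu_\xi .$$
Since $H^{-1}\preceq t^2\,\mathrm{Id}$ and $|a|^2\le n$,
$$\det(mA)=\big(1+m\langle H^{-1}a,a\rangle\big)\det H\le(1+n^2t^2)\det H .$$
Combining this with (6) gives
$$\frac1{2n}\log\det H(\xi)\ge\log\frac{R_q}{\sqrt q}-\frac{I(\xi)}q-\frac{\log(1+n^2t^2)}{2n}.$$
For $t\le2n^2$ the last term is bounded by a universal constant. Substituting into (9), we find a universal $C_0$ such that
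$$\frac3q\,\bar I(t)\ge\log\frac{t\,b_q}q-C_0\qquad(0<t\le2n^2).\tag{10}$$

*Step 5: summing over scales.* Put $C_1=e^{C_0+1}$ and $t_q=C_1q/b_q$. By (10),
$$q\le3\bar I(t)\qquad\text{whenever }t_q\le t\le2n^2 .$$

If $t_q>n^2$, then $b_q<C_1q/n^2$. These values of $q$ contribute at most $C_1$ to $\sum b_q$.

Let $\mathcal Q$ be the set of remaining values of $q$. A sum of distinct powers of two is at most twice its largest term, so
$$\sum_{q\in\mathcal Q}q\,1_{\{t\ge t_q\}}\le6\bar I(t)\qquad(0<t\le2n^2).$$
Integrate against $dt/t^2$ over $(0,2n^2]$. By (5), and because $t_q\le n^2$ for $q\in\mathcal Q$,
$$12\ge\sum_{q\in\mathcal Q}q\Big(\frac1{t_q}-\frac1{2n^2}\Big)\ge\frac12\sum_{q\in\mathcal Q}\frac q{t_q}=\frac1{2C_1}\sum_{q\in\mathcal Q}b_q .$$
Thus $\sum b_q\le25C_1$, as required. ∎

## 5. Proofs of Theorem 1(b) and Corollary 2

The next lemma is the standard comparison argument for generalized intersection bodies, applied to ellipsoids; compare [Ko3].

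**Lemma 8.** *If $\mu$ has a continuous probability density $f$ on a convex body, then $R_k(\mu)\ge c\sqrt n/M_k(f)$ for $1\le k\le n-1$.*

*Proof.* Let $\nu$ be the Haar probability measure on linear subspaces of codimension $k$. By polar coordinates, there is $c_{n,k}>0$ such that every nonnegative Borel function $\psi$ satisfies
$$\int|x|^{-k}\psi(x)\,dx=c_{n,k}\int\Big(\int_F\psi\Big)d\nu(F).$$
Let $|\det T|=1$. Applying this identity to $\psi\circ T^{-1}$ gives
$$\int|Tx|^{-k}\psi(x)\,dx=c_{n,k}\int J_T(F)\Big(\int_{T^{-1}F}\psi\Big)d\nu(F),\tag{11}$$
where the Jacobian $J_T(F)>0$ does not depend on $\psi$.

The standard Gaussian density has integral $(2\pi)^{-k/2}$ over every linear subspace of codimension $k$, while $f$ has integral at most $M_k(f)^k$. Compare (11) for these two densities, and then use (2) with $D=T^{-1}B$:
$$\int|Tx|^{-k}f(x)\,dx\le\big(\sqrt{2\pi}\,M_k(f)\big)^k\,\mathbb E|TG|^{-k}\le\Big(\frac{CM_k(f)}{\sqrt n}\Big)^k .$$
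Take the supremum over $T$. ∎

**Proof of Theorem 1(b).** Let $\mu$ have density $f$. Since $0\in K$, the measure $\mu$ is supported in the symmetric body $K-K$, and $|K-K|^{1/n}\le4$. For $2^j\le k<2^{j+1}$, Lemma 8 and the monotonicity of $R_q$ give
$$w_k=\frac{\sqrt{k/n}}{M_k(f)}\le\frac Cn\sqrt k\,R_k(\mu)\le\frac Cn\,2^{j/2}R_{2^j}(\mu).$$
Take the maximum over $k$ in each block, sum over $j$, and apply Theorem 6 to $K-K$. ∎

**Proof of Corollary 2.** For (i), apply Theorem 1(a) to the $k$-th coordinate vector, and use $w_k\le\|w\|_*$ in Theorem 1(b). For (ii), take $w_k=c/\log^2(2k)$.

For (iii), note that exactly $J=\lceil\log_2n\rceil$ dyadic blocks meet $\{1,\dots,n-1\}$. Theorem 1(a) with $w_k=1/J$ gives the upper bound. Theorem 1(b) gives $J\min_kw_k\le\|w\|_*\le C$, which is the lower bound. ∎

## 6. Proof of Theorem 3

**Upper bound.** By Theorem 6 and the monotonicity of $R_q$, there is a number $s=Cn|K|^{1/n}/\sqrt q$ such that $R_q(\mu)<s$ for every Borel probability measure $\mu$ on $\partial K$.

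We claim that some finite convex combination of the functions $x\mapsto|Tx|^{-q}$, with $|\det T|=1$, exceeds $s^{-q}$ everywhere on $\partial K$. Suppose not. Then the convex hull of these functions in $C(\partial K)$ is disjoint from the open convex set $\{\psi:\min\psi>s^{-q}\}$. The Hahn–Banach theorem separates the two sets by a nonzero signed measure $\mu$ that is bounded below on the latter set. That set is stable under adding nonnegative functions, so $\mu$ is positive, and we normalize it to be a probability measure. The separation gives $\int|Tx|^{-q}d\mu\le s^{-q}$ whenever $|\det T|=1$. Hence $R_q(\mu)\ge s$, a contradiction.

Using the weights $\lambda_i$ and maps $T_i$ of such a convex combination, define $D$ by
$$\|x\|_D^{-q}=s^q\sum_i\lambda_i|T_ix|^{-q}.$$
This is a finite radial $q$-sum of ellipsoids. It contains $K$, because $\|x\|_D<1$ on $\partial K$. The polar formula for volume and the triangle inequality in $L_{n/q}(S^{n-1})$ give
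$$|D|^{q/n}\le s^q\sum_i\lambda_i|T_i^{-1}B|^{q/n}=s^q|B|^{q/n}.$$
Thus $|D|^{1/n}\le Cs/\sqrt n\le C\sqrt{n/q}\,|K|^{1/n}$.

**Lower bound.** For $q>n-1$ the claim follows from $d_{\rm ovr}\ge1$. So let $1\le q\le n-1$, and let $P_n\subset D\in L_{-q}^n$. Positive definiteness means that
$$\int\|x\|_D^{-q}\psi(x)\,dx\ge0\quad\text{for every even Schwartz function $\psi$ with }\widehat\psi\ge0.\tag{12}$$

Let $Y$ be a gamma variable with shape $q$ and scale one. Choose $\varepsilon>0$ with $\mathbb E\|\varepsilon G\|_{P_n}\le1/p$. With $Z_q$ from Lemma 5, put
$$V=Z_q+\varepsilon G,\qquad V'=\big(2r^2Y/q^2+\varepsilon^2\big)^{1/2}G .$$
The characteristic function of $V'$ is $(1+r^2|\xi|^2/q^2)^{-q}e^{-\varepsilon^2|\xi|^2/2}$. By Lemma 5, it dominates that of $V$. Each of the two characteristic functions is a Gaussian times a function with bounded derivatives of all orders, so $V$ and $V'$ have even Schwartz densities.

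Apply (12) to the difference of these densities. Since $\mathbb EY^{-q/2}=\Gamma(q/2)/\Gamma(q)$, estimates (1) and (2) give
$$\mathbb E\|V\|_D^{-q}\le\mathbb E\|V'\|_D^{-q}\le\Big(\frac qr\Big)^q\,\mathbb EY^{-q/2}\;\mathbb E\|G\|_D^{-q}\le\Big(\frac{C\sqrt q\,|D|^{1/n}}r\Big)^q .$$
On the other hand, $\|\cdot\|_D\le\|\cdot\|_{P_n}$, so Jensen's inequality gives
$$\mathbb E\|V\|_D^{-q}\ge(\mathbb E\|V\|_{P_n})^{-q}\ge(p/3)^q .$$
Hence $|D|^{1/n}\ge cr/\sqrt q\ge c\sqrt{n/q}$.

The final assertions of the theorem follow from the inclusions between classes recalled in Section 1. ∎

## 7. The number of vertices

For $0<\delta\le1$, Kashin's theorem holds with $N=\lceil(1+\delta)n\rceil$ and $\kappa=\kappa(\delta)$. So Theorem 1(a) holds with at most $2\lceil(1+\delta)n\rceil$ vertices and a constant depending only on $\delta$. It fails with $2n+o(n)$ vertices, already for central hyperplane sections.

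To see this, let $K$ be a symmetric polytope of volume one with $2(n+d)$ vertices. It is the unit ball of a quotient $\ell_1^{n+d}/E$ with $\dim E=d$. By the Kadec–Snobar theorem, there is a projection $\Pi$ onto $E$ of norm at most $\sqrt d$. Then
$$\|y+E\|\le\|y-\Pi y\|_1\le(1+\sqrt d)\,\|y+E\| .$$
So $D\subset K\subset(1+\sqrt d)D$, where $D$ is the unit ball of a space isometric to a subspace of $\ell_1$. Such a body is an intersection body [Ko1]. Koldobsky's inequality [Ko3] now gives
$$\frac1{M_1(f)}\le2\,d_{\rm ovr}(K,\mathcal{BP}_1^n)\le2(1+\sqrt d)$$
for every even continuous probability density $f$ on $K$. Thus $M_1(f)\le C/\sqrt n$ forces $d\ge cn$ for large $n$.

## References

[AKM] S. Artstein-Avidan, B. Klartag, V. Milman, *The Santaló point of a function, and a functional form of the Santaló inequality*, Mathematika 51 (2004).

[AKSW] S. Artstein-Avidan, B. Klartag, C. Schütt, E. Werner, *Functional affine-isoperimetry and an inverse logarithmic Sobolev inequality*, J. Funct. Anal. 262 (2012).

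[BM] J. Bourgain, V. Milman, *New volume ratio properties for convex symmetric bodies in $\mathbb R^n$*, Invent. Math. 88 (1987).

[CFG+] U. Caglar, M. Fradelizi, O. Guédon, J. Lehec, C. Schütt, E. Werner, *Functional versions of $L_p$-affine surface area and entropy inequalities*, Int. Math. Res. Not. (2016).

[CB] B. Clarke, A. Barron, *Information-theoretic asymptotics of Bayes methods*, IEEE Trans. Inform. Theory 36 (1990).

[H] J. Haddad, *The lower dimensional slicing inequality for functions and related distance inequalities*, arXiv:2405.10223.

[Ka] B. Kashin, *Diameters of some finite-dimensional sets and classes of smooth functions*, Izv. Akad. Nauk SSSR Ser. Mat. 41 (1977).

[Kl] B. Klartag, *On convex perturbations with a bounded isotropic constant*, Geom. Funct. Anal. 16 (2006).

[KK] B. Klartag, A. Koldobsky, *An example related to the slicing inequality for general measures*, J. Funct. Anal. 274 (2018).

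[KL] B. Klartag, G. Livshyts, *The lower bound for Koldobsky's slicing inequality via random rounding*, arXiv:1810.06189.

[KM] B. Klartag, E. Milman, *Centroid bodies and the logarithmic Laplace transform: a unified approach*, J. Funct. Anal. 262 (2012).

[Ko1] A. Koldobsky, *Fourier Analysis in Convex Geometry*, Amer. Math. Soc., 2005.

[Ko2] A. Koldobsky, *A $\sqrt n$ estimate for measures of hyperplane sections of convex bodies*, Adv. Math. 254 (2014).

[Ko3] A. Koldobsky, *Slicing inequalities for measures of convex bodies*, Adv. Math. 283 (2015).

[KPZ] A. Koldobsky, G. Paouris, M. Zymonopoulou, *Isomorphic properties of intersection bodies*, J. Funct. Anal. 261 (2011).

[Le] J. Lehec, *A direct proof of the functional Santaló inequality*, C. R. Math. Acad. Sci. Paris 347 (2009).

[PP] G. Paouris, R. Pathak, *Optimal mean width and metric entropy estimates for convex bodies*, arXiv:2607.29522.

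[PZ] R. Pathak, N. Zhivotovskiy, *A remark on the majorizing measures theorem for general processes*, arXiv:2606.03973.

[T] J. Tao, *Volume difference inequalities for central sections of origin-symmetric convex bodies*, arXiv:2611.31815.

[Z] I. Zadik, *A Bayesian proof and interpretation of Talagrand's majorizing measure theorem*, arXiv:2605.30321.
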